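\documentclass[prd,preprint]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Effect of the cosmological constant on light orbits in nonlinear electrodynamics: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cosmological constant $\Lambda$ is absent from the equation of light orbits in the Kottler and Reissner--Nordstr\"om--de Sitter spacetimes. We find all theories of nonlinear electrodynamics that share this property when both photon polarizations are followed. For dyonic lenses it holds if and only if the theory is conformally invariant. The proof is local in the field strength and assumes neither causality nor a weak-field limit. For purely electric lenses and Lagrangians that depend on one invariant, the property singles out the power-Maxwell theory. In that theory we obtain the exact bending angle at finite distance for every power $1/2<k<3/2$. Charge reduces the angle swept by a ray, and the angles swept by the two polarizations differ by the factor $\sqrt{2k-1}$. Finally, a sum rule shows that every causal, non-conformal theory has rays that a positive $\Lambda$ pushes away from the lens.
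\end{abstract}

\maketitle

\section{Introduction}

The debate on the role of the cosmological constant in lensing starts from a cancellation. Islam observed that $\Lambda$ does not occur in the second order equation for light orbits in the Kottler metric \cite{Islam}. Gibbons, Warnick and Werner traced this to the projective equivalence of the optical metrics \cite{GWW}. Rindler and Ishak (RI) pointed out that measured angles depend on $\Lambda$ nevertheless, through the metric at the observer \cite{RI}. The resulting picture, in which $\Lambda$ affects the measurement but not the orbit, remains the standard one \cite{Piattella}.

Gurtug and Mangut carried the RI method over to nonlinear electrodynamics \cite{GM}. They took the power-Maxwell Lagrangian with $k=1$, $3/4$ and $1.2$, and solved the null geodesic equation of the spacetime metric to first order. They concluded that charge increases the bending. They also found a term coupling $\Lambda$ to the charge, which they attributed to the nonlinearity.

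In nonlinear electrodynamics, however, the two polarizations follow two effective metrics, which in general differ from the spacetime metric \cite{Boillat,OR}. Their lensing and shadows have been studied in many models \cite{Review,dePaula}, including Born--Infeld and Euler--Heisenberg black holes with $\Lambda\neq0$ \cite{BIAdS,EHdS}. For two models it is known that the effective metric introduces only a constant factor. These are the power-Maxwell theory \cite{Dariescu} and the conformal ModMax theory \cite{ModMax,GHB}. For ModMax, the refractive indices are independent of the field strength as a consequence of conformal invariance \cite{ModMax,KimKim}. Theories without birefringence have been classified \cite{Boillat,RT}. To our knowledge, the theories in which Islam's cancellation survives have not.

We give that classification here for Lagrangians depending on both invariants. The cancellation turns out to be equivalent to the constancy of the two refractive indices along the radius. Our main result, Theorem~\ref{main}, is the converse of the implication just recalled: if both indices are independent of the field strength on any open set of dyonic fields, the theory is conformal there. This is easy when the theory has a Maxwell limit, for then both indices equal one. The difficulty lies in theories without such a limit, like those of Ref.~\cite{GM}. Indeed, Theorem~\ref{electric} shows that the conclusion fails for purely electric fields, where the power-Maxwell theory is an exception.

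Section II gives the solutions, the light cones and the orbit equation. Section III treats the electric, dyonic and causal cases in turn. Section IV estimates the size of the effects, and Sec.~V discusses the results.

\section{Einstein--Nonlinear Electrodynamics Solutions in $(3+1)$ Dimensions}

In geometrized Gaussian units the action is
\begin{equation}
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\{R-2\Lambda+4L(\cS,\cP)\},\qquad
\cS=\tfrac12(\mathbf E^2-\mathbf B^2),\quad \cP=\mathbf E\cdot\mathbf B .
\end{equation}
Maxwell theory is $L=\cS$, and the electric power-Maxwell theory is $L=4^{k-1}\cS^k$. For radial fields we define
\begin{equation}
\cL(E,B)=L\!\left(\tfrac12(E^2-B^2),EB\right),\qquad D=\cL_E,\qquad H=-\cL_B,\qquad \cH(D,B)=DE-\cL ,
\end{equation}
where subscripts denote derivatives. We group the fields into the plane vectors
\begin{equation}
x=(D,B),\qquad y=\nabla\cH=(E,H).
\end{equation}
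The energy density is $\cH/4\pi$. The static, spherically symmetric solution with mass parameter $M$ and charges $Q_e,Q_m$ is
\begin{gather}
x=\frac{(Q_e,Q_m)}{r^2},\qquad ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\label{sol}\\
f=1-\frac{2M}{r}-\frac{\Lambda r^2}{3}-\frac2r\int^r \tilde r^{\,2}\,\cH\,d\tilde r .\label{f}
\end{gather}
The lower limit is fixed, and is taken at infinity when the integral converges. As $r$ varies, $x$ moves along a ray through the origin of the $(D,B)$ plane.

\subsection{Light Cones and Causality}

We call the theory \emph{admissible} on a connected open set $U$ of nonzero fields $x$ if it is smooth there and
\begin{equation}
L_\cS>0,\qquad \cL_{EE}>0>\cL_{BB}.
\end{equation}
The Hessian $\sK=\nabla^2\cH$ is then positive definite, because $\sK_{DD}=1/\cL_{EE}$ and $\det\sK=-\cL_{BB}/\cL_{EE}$. Admissibility is assumed throughout.

The constitutive relations $\mathbf D=L_\cS\mathbf E+L_\cP\mathbf B$ and $\mathbf H=L_\cS\mathbf B-L_\cP\mathbf E$ can be written as
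\begin{equation}
y=\sT x,\qquad
\sT=\frac1{L_\cS}\begin{pmatrix}1&-L_\cP\\-L_\cP&L_\cS^2+L_\cP^2\end{pmatrix}.
\end{equation}
This matrix, familiar from duality rotations \cite{GZ}, is positive definite and has unit determinant. If $J$ is the rotation by $\pi/2$, $J(D,B)=(-B,D)$, then $\sT J=J\sT^{-1}$.

The light cones are determined by the electromagnetic equations on the fixed background, since metric perturbations enter them with at most one derivative (see, e.g., \cite{CL}). The dispersion relation is quartic in the wave covector \cite{Boillat,OR}. Radial boosts and rotations about the radial axis leave the background field unchanged. In an orthonormal frame the relation is therefore a homogeneous quadratic in $\omega^2-k_r^2$ and $k_\perp^2$, and it suffices to consider $k_r=0$.

Let the wave travel along a tangential coordinate $\ell$, with local time $\tau$. Let $\xi_\parallel$ be the radial components of $(\delta\mathbf D,\delta\mathbf B)$, and $\xi_\perp$ their components along the other tangential direction. Only $\xi_\parallel$ changes $\cS$ and $\cP$ at first order. The corresponding components of $(\delta\mathbf E,\delta\mathbf H)$ are therefore $\sK\xi_\parallel$ and $\sT\xi_\perp$. The field equations $\partial_\tau\mathbf D=\nabla\times\mathbf H$ and $\partial_\tau\mathbf B=-\nabla\times\mathbf E$ give
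\begin{equation}
\partial_\tau\xi_\perp=J\sK\,\partial_\ell\xi_\parallel,\qquad
\partial_\tau\xi_\parallel=-J\sT\,\partial_\ell\xi_\perp,
\end{equation}
so that $\partial_\tau^2\xi_\parallel=\sT^{-1}\sK\,\partial_\ell^2\xi_\parallel$. The two cones are thus
\begin{equation}
\omega^2=k_r^2+\lambda_\pm k_\perp^2,\qquad \lambda_+\ge\lambda_->0\ \text{ the eigenvalues of }\ \mathsf A=\sT^{-1}\sK .\label{cones}
\end{equation}
We call the theory \emph{causal} on $U$ if $\lambda_\pm\le1$. Writing $N=1/\lambda$ for either squared refractive index, the rays are the null geodesics of
\begin{equation}
-f\,dt^2+\frac{dr^2}{f}+N r^2d\Omega^2 .\label{opt}
\end{equation}
The eigenvalues are continuous, and smooth on a dense open subset of $U$. Their derivatives are taken on that subset.

\subsection{Bending Angle}

We work in the static region $f>0$ and in the equatorial plane. Put
\begin{equation}
u=1/r,\qquad W(u)=u^2f=V(u)-\Lambda/3 ,
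\end{equation}
where $V$ does not contain $\Lambda$. If $b$ is the ratio of angular momentum to energy, a null geodesic of (\ref{opt}) obeys
\begin{equation}
\left(\frac{du}{d\varphi}\right)^2=\frac{N^2}{b^2}-NW .\label{first}
\end{equation}
Differentiating and eliminating $b$, we obtain
\begin{equation}
\frac{d^2u}{d\varphi^2}-\frac{N_u}{N}\left(\frac{du}{d\varphi}\right)^2+\frac12\left(NV_u-N_uV\right)=-\frac{\Lambda}{6}\,N_u .\label{orbit}
\end{equation}
For $N=1$ this is the equation used in Refs.~\cite{Islam,RI,GM}.

We say that $\Lambda$ \emph{drops out} on an interval of radii if two different values of $\Lambda$, with the same mass and charges, give the same family of orbits $r(\varphi)$ there. A ray can be launched from any point in any direction. Hence, by (\ref{orbit}),
\begin{equation}
\Lambda\ \text{drops out}\quad\Longleftrightarrow\quad N_u=0 .\label{crit}
\end{equation}

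Consider a ray with a simple turning point at its closest approach $r_0=1/u_0$, and let the subscript $0$ denote values there. Equation (\ref{first}) gives the angle swept between $r_0$ and a radius $r$:
\begin{equation}
\Phi(r)=\int_{1/r}^{u_0}\frac{\lambda\,du}{\sqrt{\lambda_0W_0-\lambda W}} .\label{Phi}
\end{equation}
Following RI, the angle $\psi$ between the ray and the radial line is measured with the spacetime metric, $\tan\psi=r\sqrt f\,|d\varphi/dr|$. Thus
\begin{equation}
\tan^2\psi=\frac{\lambda^2W}{\lambda_0W_0-\lambda W}.\label{psi}
\end{equation}
This is the direction of the ray, which need not be that of the wave normal \cite{Review}. With the closest approach placed at $\varphi=\pi/2$, the one-sided bending angle $\psi-\varphi$ of RI is
\begin{equation}
\epsilon(r)=\psi(r)+\Phi(r)-\pi/2 .\label{eps}
\end{equation}
The total bending between a source and an observer is $\epsilon(r_S)+\epsilon(r_O)$, as in Ref.~\cite{Ishihara}.

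\section{Bending of Light and the Cosmological Constant in Nonlinear Electrodynamics}

\subsection{The electric case: power-Maxwell theory}

Let $L$ be even in $\cP$ and let $Q_m=0$. Then $\sT$ and $\sK$ are diagonal, with $\cL_{EE}=L_\cS+2\cS L_{\cS\cS}$ and $-\cL_{BB}=L_\cS-2\cS L_{\cP\cP}$. The eigenvalues of $\mathsf A$ are
\begin{equation}
\lambda_1=\left(1+\frac{2\cS L_{\cS\cS}}{L_\cS}\right)^{-1},\qquad
\lambda_2=1-\frac{2\cS L_{\cP\cP}}{L_\cS},\label{el}
\end{equation}
evaluated at $\cP=0$.

\begin{theorem}\label{electric}
Let $L$ be even in $\cP$. For a purely electric lens, $\Lambda$ drops out for both polarizations if and only if, on the range of fields concerned,
\begin{equation}
L=\mathrm{const}+L_0\,\cS^k+L_2\,\cS^{k-2}\cP^2+O(\cP^4)
\end{equation}
with constants $k>1/2$, $L_0>0$ and $L_2<kL_0/4$. In particular, the power-Maxwell theories are the only theories $L(\cS)$ with this property.
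\end{theorem}

\emph{Proof.} Since $\cL_{EE}>0$, the invariant $\cS$ is strictly monotonic in $r$. By (\ref{crit}), both expressions in (\ref{el}) must be independent of $\cS$. Writing $1/\lambda_1=2k-1>0$ and integrating gives $L_\cS=kL_0\cS^{k-1}$. Constancy of $\lambda_2$ then gives $L_{\cP\cP}=2L_2\cS^{k-2}$, with $\lambda_2=1-4L_2/(kL_0)$. The converse follows by substitution. \hfill$\square$

For $L=4^{k-1}\cS^k$ there is an ordinary ray with $\lambda=1$ and an extraordinary ray with $\lambda=1/(2k-1)$. Only the ordinary ray was considered in Ref.~\cite{GM}. The extraordinary one is superluminal for $k<1$, in agreement with the general causality conditions of Ref.~\cite{SPL}. For $1/2<k<3/2$, Eq.~(\ref{f}) gives the known solution \cite{HM}
\begin{equation}
f=1-\frac{2M}{r}-\frac{\Lambda r^2}{3}+\frac{q}{r^{p}},\qquad p=\frac{2}{2k-1},\qquad
q=\frac{(2k-1)^2}{k(3-2k)}\left(\frac{|Q_e|^{2k}}{2^{k-1}k}\right)^{\frac1{2k-1}} .
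\end{equation}
Put $\mu=M/r_0$ and $\eta=q/r_0^p$. Equations (\ref{Phi}) and (\ref{psi}) become
\begin{align}
\Phi(r)&=\sqrt\lambda\int_{r_0/r}^1\frac{dv}{\sqrt{1-v^2-2\mu(1-v^3)+\eta(1-v^{p+2})}},\label{PhiPM}\\
\tan^2\psi(r)&=\lambda\,\frac{V(u)-\Lambda/3}{V(u_0)-V(u)},\qquad V=u^2-2Mu^3+q\,u^{p+2}.\label{psiPM}
\end{align}
Together with (\ref{eps}), these give the exact bending angle of both polarizations. They have three consequences.

First, $\Lambda$ enters only through the local angle $\psi$. Expanding (\ref{psiPM}) produces terms proportional to $\Lambda q$ for every $k$, including $k=1$. Such terms are therefore not a sign of nonlinearity.

Second, the integrand of (\ref{PhiPM}) decreases with $\eta$. At fixed $M$, $r_0$ and $r$, charge therefore strictly reduces the swept angle. The angle $\psi$ is an increasing function of $W/W_0$, and
\begin{equation}
\frac{\partial}{\partial q}\ln\frac{W}{W_0}=\frac1{r^pf(r)}-\frac1{r_0^pf(r_0)} .
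\end{equation}
So $\epsilon(r)$ also decreases strictly with the charge whenever $r^pf(r)\ge r_0^pf(r_0)$.

Third, the expansion in $\mu$ and $\eta$ can be controlled. Let $M\ge0$ and
\begin{equation}
h(v)=\frac{2\mu(1-v^3)-\eta(1-v^{p+2})}{1-v^2}.
\end{equation}
Since $0\le(1-v^n)/(1-v^2)\le n/2$ for $n\ge2$ and $0\le v<1$, we have $|h|\le\varrho\equiv\max\{3\mu,(p+2)\eta/2\}$. For $\varrho<1$ the binomial series converges uniformly, and
\begin{equation}
\Phi(r)=\sqrt\lambda\sum_{j\ge0}\binom{2j}{j}\frac1{4^j}\int_{r_0/r}^1\frac{h^j\,dv}{\sqrt{1-v^2}} .
\end{equation}
For $\Lambda=0$ and distant endpoints, the total bending is then
\begin{equation}
2\epsilon=\pi(\sqrt\lambda-1)+\sqrt\lambda\left(\frac{4M}{r_0}-\frac{c_p\,q}{r_0^p}+\mathcal E\right),\qquad
|\mathcal E|\le\frac{3\pi}{8}\,\frac{\varrho^2}{1-\varrho},\label{total}
\end{equation}
where an integration by parts gives
\begin{equation}
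c_p=\int_0^1\frac{1-v^{p+2}}{(1-v^2)^{3/2}}\,dv=\frac{\sqrt\pi\,\Gamma\!\left(\frac{p+3}{2}\right)}{\Gamma\!\left(\frac p2+1\right)} .
\end{equation}

For $k=1$ we recover the known term $-3\pi Q_e^2/4r_0^2$ \cite{Sereno}. Reference~\cite{GM} found the opposite trend, for the following reason. Its perturbative $k=1$ orbit contains a term proportional to $Q_e^2\,\varphi\cos\varphi$, and so is not symmetric about $\varphi=\pi/2$. That term vanishes at $\varphi=0$. Doubling the angle found at $\varphi=0$ therefore omits the leading effect of the charge, which appears at $\varphi=\pi$.

\subsection{The dyonic case: conformal theories}

We now allow both charges and make no parity assumption. Let
\begin{equation}
X=x\cdot\nabla=D\,\partial_D+B\,\partial_B .
\end{equation}
On the solution (\ref{sol}) we have $u\,\partial_u=2X$.

\begin{theorem}\label{main}
Let the theory be admissible on $U$. The following are equivalent.
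\begin{enumerate}
\item[(i)] For all lenses, $\Lambda$ drops out for both polarizations wherever $x\in U$.
\item[(ii)] $X\lambda_+=X\lambda_-=0$ on $U$.
\item[(iii)] The theory is conformal on $U$. That is, $\cS L_\cS+\cP L_\cP=L$ after a constant has been added to $L$.
\end{enumerate}
\end{theorem}

The constant in (iii) is only a shift of $\Lambda$.

\emph{Proof.} Every $x\in U$ occurs in the static region of some solution, since $M$ and the charges are free. So (i) and (ii) are equivalent by (\ref{crit}). Next,
\begin{equation}
x\cdot y-2\cH=2(L-\cS L_\cS-\cP L_\cP),\qquad \nabla(x\cdot y-2\cH)=\sK x-y .
\end{equation}
Hence (iii) is equivalent to $\sK x=y$.

The vectors $x$ and $Jy$, divided by $\sqrt{x\cdot y}$, are orthonormal with respect to $\sT$, and $\sT$ maps them to $y$ and $Jx$ divided by the same factor. Consequently
\begin{equation}
\sT=\frac{yy^{T}+(Jx)(Jx)^{T}}{x\cdot y}.
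\end{equation}
If $\sK x=y$, then $y$ is homogeneous of degree one, so $\sK$ and $\sT$ are homogeneous of degree zero. Thus (iii) implies (ii). We prove the converse in three steps.

\medskip\noindent\emph{Step 1. Identities valid in every admissible theory.} In the orthonormal basis above, $\mathsf A$ is a symmetric matrix with diagonal entries $a_1,a_2>0$ and off-diagonal entry $c$. Introduce a second vector field, $Y=(Jy)\cdot\nabla$, which is tangent to the level curves of $\cH$. Then
\begin{equation}
Xx=x,\qquad Yx=Jy,\qquad Xy=\sK x=a_1y+c\,Jx,\qquad Yy=\sK Jy=c\,y+a_2\,Jx .\label{frame}
\end{equation}
In particular, (iii) is equivalent to $a_1=1$, $c=0$. Evaluating the commutator on $x$ gives
\begin{equation}
[X,Y]=(a_1-1)Y-cX .\label{comm}
\end{equation}
Now apply (\ref{comm}) to $y$. By (\ref{frame}), the two sides are
\begin{equation*}
(Xc-Ya_1+c)\,y+(Xa_2-Yc+a_2-a_1a_2+c^2)\,Jx
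\quad\text{and}\quad
-c\,y+(a_1a_2-a_2-c^2)\,Jx .
\end{equation*}
The vectors $y$ and $Jx$ are independent because $x\cdot y>0$. With $\Pi=\lambda_+\lambda_-=a_1a_2-c^2$, we obtain
\begin{equation}
Xc+2c=Ya_1,\qquad Xa_2-Yc=2(\Pi-a_2).\label{structure}
\end{equation}
Finally, let $\vartheta$ be the polar angle of $x$, and put $w=x\cdot y/|x|^2>0$ and $s=(Jx\cdot y)/(x\cdot y)$. From (\ref{frame}),
\begin{equation}
X\vartheta=0,\quad Y\vartheta=w,\quad Xw=(a_1-1)w,\quad Yw=w(c+2ws),\quad Xs=\frac cw .\label{ws}
\end{equation}

\medskip\noindent\emph{Step 2. Reduction to an algebraic equation.} Assume (ii), and suppose that the open set $U'$ on which $(a_1,c)\ne(1,0)$ is not empty. Locally, $m=(\lambda_++\lambda_-)/2>0$ and $\kappa=(\lambda_+-\lambda_-)/2$ depend only on $\vartheta$. A prime on a function will denote $d/d\vartheta$.

The entries $a_1,a_2,c$ cannot all be annihilated by $X$ on an open subset of $U'$. If they were, (\ref{structure}) would give $2c=wa_1'$, and applying $X$ would give $(a_1-1)c=0$. Near a point with $c\neq0$ we would have $a_1\equiv1$, hence $c=0$, which is absurd. So $c\equiv0$. The second equation in (\ref{structure}) then gives $a_2(a_1-1)=0$, contrary to the definition of $U'$.

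It follows that $\kappa$ does not vanish identically on $U'$. Where $\kappa>0$ we write
\begin{equation}
a_1=m+\kappa C,\qquad a_2=m-\kappa C,\qquad c=\kappa S,\qquad C=\cos\chi,\quad S=\sin\chi .
\end{equation}
By the same observation, there is a rectangle in polar coordinates on which $\kappa>0$ and $X\chi\ne0$. We restrict attention to it and define
\begin{equation}
\alpha=\frac{m'}{\kappa},\qquad \beta=\frac{\kappa'}{\kappa},\qquad \nu=\frac{\Pi-m}{\kappa},\qquad G=\alpha C+\beta ,
\end{equation}
where $\Pi=m^2-\kappa^2$. Equations (\ref{structure}) read
\begin{align*}
\kappa(C\,X\chi+S\,Y\chi)&=w(m'+\kappa'C)-2\kappa S,\\
\kappa(S\,X\chi-C\,Y\chi)&=w\kappa'S+2(\Pi-m)+2\kappa C ,
\end{align*}
and their solution is
\begin{equation}
X\chi=wG+2\nu S,\qquad Y\chi=w\alpha S-2-2\nu C .\label{chi}
\end{equation}
These two derivatives must be compatible with (\ref{comm}). Using (\ref{ws}), we find
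\begin{align*}
X(Y\chi)&=(a_1-1)w\alpha S+(w\alpha C+2\nu S)\,X\chi,\\
Y(X\chi)&=w(c+2ws)G+w^2(\alpha'C+\beta')+2w\nu'S+(2\nu C-w\alpha S)\,Y\chi .
\end{align*}
Setting the difference equal to $(a_1-1)Y\chi-c\,X\chi$ gives
\begin{equation}
2sG=\mathcal R\equiv R_0+R_1C+\frac{2R_2S}{w}+\frac{R_3+R_4C}{w^2}.\label{constraint}
\end{equation}
The coefficients depend only on $\vartheta$:
\begin{equation}
\begin{gathered}
R_0=\alpha^2-\beta',\qquad R_1=\alpha\beta-\alpha',\qquad
R_2=\beta\nu-\alpha-\nu'=2m\left[\frac{(m-1)\beta}{\kappa}-\alpha\right],\\
R_3=4\nu^2+2(\Pi-1),\qquad R_4=2\kappa+2\nu(m+1)=\frac{2m(\Pi-1)}{\kappa}.
\end{gathered}
\end{equation}
To eliminate $s$, apply $X$ to (\ref{constraint}) and multiply by $G$. This gives $G\,X\mathcal R-\mathcal R\,XG-2G^2Xs=0$. Multiplying by $w^2$ and using (\ref{ws}) and (\ref{chi}), we get $\Psi=0$, where
\begin{equation}
\begin{split}
\Psi={}&(wG+2\nu S)\left[(\alpha R_0-\beta R_1)Sw^2+2R_2(\alpha+\beta C)w+(\alpha R_3-\beta R_4)S\right]\\
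&-2(a_1-1)\,G\,(R_2Sw+R_3+R_4C)-2\kappa SG^2w .
\end{split}\label{Psi}
\end{equation}

On each ray $\vartheta=\mathrm{const}$ of the rectangle, $\chi$ is a coordinate. By (\ref{ws}) and (\ref{chi}), $w$ obeys
\begin{equation}
(wG+2\nu S)\,\frac{dw}{d\chi}=(m-1+\kappa C)\,w ,\label{ode}
\end{equation}
and so is real analytic in $\chi$. The function $\Psi$ is a polynomial in $w$ and $\zeta^{\pm1}$, where $\zeta=e^{i\chi}$, with coefficients that are constant on the ray. Unless it is the zero polynomial, $w$ is an algebraic function of $\zeta$. Every branch of that function then satisfies both $\Psi=0$ and (\ref{ode}).

\medskip\noindent\emph{Step 3. The equations are incompatible.} After shrinking the interval of $\vartheta$, one of three cases holds throughout it.

\medskip\noindent\emph{Case A: $\alpha\equiv\beta\equiv0$.} Equation (\ref{constraint}) reduces to $R_3+R_4C=0$. Since $\chi$ varies along a ray, $R_3=R_4=0$. Hence $\Pi=1$ and $\nu=0$. This gives $m=1$ and $\kappa=0$, a contradiction.

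\medskip\noindent\emph{Case B: $\alpha\ne0$.} Fix a ray. We first check that $\Psi$ is not the zero polynomial. Its term independent of $w$ is
\begin{equation}
2\nu(\alpha R_3-\beta R_4)(1-C^2)-2(m-1+\kappa C)(\alpha C+\beta)(R_3+R_4C).\label{wzero}
\end{equation}
Suppose that this vanishes for all $C$. Its cubic coefficient is $-2\kappa\alpha R_4$, so $\Pi=1$. Then $m>1$, $R_3=4\nu^2\ne0$, and neither eigenvalue $\lambda_\pm=m\pm\kappa$ equals one. Setting $C=\pm1$ gives $\beta\pm\alpha=0$ for both signs, which contradicts $\alpha\neq0$.

So $w$ is algebraic. Take a Puiseux branch at $\zeta=\infty$,
\begin{equation}
w=w_*\zeta^\sigma\,[1+o(1)],\qquad w_*\ne0,\quad\sigma\in\mathbb Q .
\end{equation}
On it, $\zeta w_\zeta/w\to\sigma$. Since $C\sim\zeta/2$, $S\sim\zeta/2i$ and $d/d\chi=i\zeta\,d/d\zeta$, Eq.~(\ref{ode}) yields
\begin{equation}
\left\{i\alpha w\,[1+o(1)]+2\nu+o(1)\right\}\frac{\zeta w_\zeta}{w}\longrightarrow\kappa\neq0 .
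\end{equation}
The left side diverges if $\sigma>0$ and tends to zero if $\sigma=0$. Therefore $\sigma<0$ and $2\nu\sigma=\kappa$.

Because $w\to0$, Eq.~(\ref{Psi}) gives $\Psi/\zeta^3\to-\kappa\alpha R_4/4$. Hence $R_4=0$, that is, $\kappa^2=m^2-1$. It follows that
\begin{equation}
\sigma=\frac{\kappa}{2\nu}=\frac{\kappa^2}{2(1-m)}=-\frac{m+1}{2}.
\end{equation}
Thus $m$ is rational on every ray. A continuous function with rational values on an interval is constant. This contradicts $m'=\kappa\alpha\ne0$.

\medskip\noindent\emph{Case C: $\alpha\equiv0$ and $\beta\ne0$.} Now $m$ is constant and $\kappa$ is strictly monotonic. Put $z=\beta w$ and $n=R_2/\beta=2m(m-1)/\kappa$. Since $R_1=0$, Eqs.~(\ref{Psi}) and (\ref{ode}) become
\begin{gather}
2nC\,z^2+S\,(P_0+P_1C)\,z-2\nu R_4S^2-2(m-1+\kappa C)(R_3+R_4C)=0,\label{quad}\\
(z+2\nu S)\,\frac{dz}{d\chi}=(m-1+\kappa C)\,z ,\label{odez}
\end{gather}
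where $P_1=2n(2\nu-\kappa)$ and
\begin{equation}
P_0=-2n(m-1)-R_4-2\kappa=-\frac{2(m-1)}{\kappa}\,(3m^2-m-\kappa^2).
\end{equation}

If $m=1$, then $n=P_0=P_1=0$, $\nu=-\kappa$, $R_3=2\kappa^2$ and $R_4=-2\kappa$. Equation (\ref{quad}) becomes $4\kappa^2(2C^2-\kappa C-1)=0$. This is impossible, because $\chi$ varies along a ray.

If $m\ne1$, then $n\ne0$, and we can choose a ray on which $P_0\ne0$. No branch of $z$ can be unbounded at a finite point $\zeta_*\ne0$. At such a point the left side of (\ref{odez}) would grow like $z^2/(\zeta-\zeta_*)$, and the right side at most like $z$.

If (\ref{quad}) were irreducible over the rational functions of $\zeta$, both of its roots would be branches of $z$. Their sum, $-S(P_0+P_1C)/(2nC)$, has a pole at $\zeta=i$, which we have just excluded. Hence $z$ is rational, with poles only at $0$ and $\infty$. It is therefore a real, nonzero trigonometric polynomial, of degree $j$ say.

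For $j\ge2$ the two sides of (\ref{odez}) have different degrees, $2j$ and $j+1$. For $j=0$ only the left side vanishes. For $j=1$, comparison of the second harmonics gives $z=z_0+(\kappa-2\nu)S$ with $\kappa\ne2\nu$. The coefficient of $\sin\chi$ in (\ref{odez}) then gives $(m-1)(\kappa-2\nu)=0$, again a contradiction.

\medskip
All three cases are impossible. Hence $U'$ is empty, and (iii) holds. \hfill$\square$

\medskip
The power-Maxwell theory shows how Theorems \ref{electric} and \ref{main} fit together. For any $L(\cS)$ one eigenvalue of $\mathsf A$ equals one, so the other equals $\det\sK$. For $L\propto\cS^k$ it is
\begin{equation}
\lambda=\frac{E^2-(2k-1)B^2}{(2k-1)E^2-B^2}.
\end{equation}
Let $k\ne1$ and $Q_eQ_m\ne0$. The ratio $D/B\propto\cS^{k-1}E/B$ is independent of $r$. If $E/B$ were also constant, then $\cS$ and $B$ would be constant, contradicting $B=Q_m/r^2$. So $\lambda$ varies with $r$. An arbitrarily small magnetic charge thus brings $\Lambda$ into the orbit equation.

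\subsection{The causal case: sign of the effect}

At fixed $M$, charges, $r_0$ and $r$, Eq.~(\ref{Phi}) gives
\begin{equation}
\frac{\partial\Phi}{\partial\Lambda}=-\frac16\int_{1/r}^{u_0}\frac{\lambda\,(\lambda-\lambda_0)}{(\lambda_0W_0-\lambda W)^{3/2}}\,du .\label{dL}
\end{equation}
The integral converges at a simple turning point. If $N_u>0$ along the ray, a positive $\Lambda$ pushes the ray outward in (\ref{orbit}) and strictly reduces the swept angle. Causality forces this sign on average.

\begin{theorem}\label{causal}
Let $\Omega$ be a compact star-shaped region about $x=0$, bounded by a level curve of $\cH$. Suppose that $\cH$ is continuous on $\Omega$, and that the theory is admissible and causal on $\Omega\setminus\{0\}$. Then
\begin{equation}
\int_\Omega X(\lambda_+\lambda_-)\,d^2x=-\oint_{\partial\Omega}\left[a_2(1-a_1)+c^2\right]x\wedge dx\ \le0 ,\label{sum}
\end{equation}
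where the integral is improper at the origin. Unless the theory is conformal on $\Omega\setminus\{0\}$, there is an open set of fields on which $N_u>0$ for one polarization.
\end{theorem}

\emph{Proof.} Since $X\cH=x\cdot y>0$, the level curves of $\cH$ in $\Omega$ are star-shaped and shrink to the origin. Consider the annulus between two of them, and let square brackets denote the outer value minus the inner one. We have $\nabla\cdot(\Pi x)=X\Pi+2\Pi$ and $\Pi=\det\sK=\det(\partial y/\partial x)$. Stokes' theorem therefore gives
\begin{equation}
\int(X\Pi+2\Pi)\,d^2x=\left[\oint\Pi\,x\wedge dx\right],\qquad
\int2\Pi\,d^2x=\left[\oint y\wedge dy\right].
\end{equation}
Along a level curve, (\ref{frame}) gives $y\wedge dy=a_2\,x\wedge dx$. Subtracting,
\begin{equation}
\int X\Pi\,d^2x=\left[\oint(\Pi-a_2)\,x\wedge dx\right].
\end{equation}
Causality implies $0<a_1,a_2,\Pi\le1$. The inner contribution is therefore bounded by twice the enclosed area, and tends to zero. Since $\Pi-a_2=-a_2(1-a_1)-c^2$, Eq.~(\ref{sum}) follows.

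If $(a_1,c)\ne(1,0)$ at some point, apply (\ref{sum}) to the level curve through that point. The right side is strictly negative. So $X\Pi<0$ on an open set, and $X\lambda<0$ for one polarization on an open subset of it. \hfill$\square$

In a duality-invariant theory the sign holds pointwise. There $\cH$ depends only on $|x|$, so $c=0$ and $a_2$ is an eigenvalue. Equation (\ref{structure}) gives $Xa_2=2a_2(a_1-1)$, which causality makes nonpositive. For this polarization $\partial\Phi/\partial\Lambda\le0$ for every lens and every ray.

\section{Astrophysical Implications}

Table~\ref{tab} lists the coefficients in (\ref{total}) for the three powers applied to charged compact stars in Ref.~\cite{GM}.

\begin{table}[h]
\caption{Coefficients of the bending angle (\ref{total}). The last two columns refer to the extraordinary ray.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $p$ & $c_p$ & $\lambda$ & $\pi(\sqrt\lambda-1)$\\ \hline
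$3/4$ & $4$ & $15\pi/16$ & $2$ (superluminal) & $+1.30$ rad\\
$1$ & $2$ & $3\pi/4$ & $1$ & $0$\\
$6/5$ & $10/7$ & $\sqrt\pi\,\Gamma(31/14)/\Gamma(12/7)$ & $5/7$ & $-0.49$ rad\\ \hline
\end{tabular}
\end{table}

The last column is independent of the mass, the charge and the closest approach. It arises because a constant $N\ne1$ makes the metric (\ref{opt}) conical, as it does for ModMax \cite{GHB}. For $k=1.2$ it separates the two polarizations by about $28^\circ$, which in the weak field exceeds every other term. This holds as long as the field of the star dominates both the wave and any ambient field, since the pure power law has no Maxwell regime.

The effect of $\Lambda$ on the orbits is, by contrast, very small. In Born--Infeld theory $N=1+(r_*/r)^4$, where $r_*$ is the radius at which $|x|$ equals the Born--Infeld field strength. Take $r_*\ll r_0\ll r$ and neglect the gravity of the lens. To leading order, (\ref{dL}) then gives
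\begin{equation}
2\,\frac{\partial\Phi}{\partial\Lambda}\simeq-\frac{r_*^4}{3}\int_0^{u_0}\frac{u_0^2+u^2}{\sqrt{u_0^2-u^2}}\,du=-\frac{\pi r_*^4}{4r_0^2}.
\end{equation}
This is a coupling of $\Lambda$ to the charge in the orbit itself. For $\Lambda\sim10^{-52}\,\mathrm m^{-2}$ and $r_*<r_0\sim10$ km, it changes the angle by no more than about $10^{-44}$ rad. Its interest is one of principle.

\section{Results and Discussion}

We have determined when Islam's cancellation survives in Einstein gravity coupled to an admissible nonlinear electrodynamics. It holds for all dyonic lenses precisely when the theory is conformal. For electric lenses and one-invariant Lagrangians, it holds precisely for the power-Maxwell family. In all other theories $\Lambda$ changes some of the light orbits themselves, in addition to the measured angles. In causal theories the sum rule (\ref{sum}) fixes the average sign of the variation of the indices that is responsible for this.

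For the power-Maxwell theory, Eqs.~(\ref{PhiPM}) and (\ref{psiPM}) replace the three first order calculations of Ref.~\cite{GM}. They are exact, cover every $1/2<k<3/2$, and include the second polarization. They show that charge reduces the swept angle, and that causality requires $k\ge1$.

Our results concern geometrical optics around static, spherically symmetric lenses, compared at equal mass and charges. One may ask whether a change of mass could hide a change of $\Lambda$. By (\ref{orbit}), this requires $N\propto\delta\Lambda+6\,\delta M\,u^3$ for both polarizations. For $L(\cS)$ the ordinary ray forces $\delta M=0$, so nothing changes for these theories. The same is true whenever $N_+/N_-$ varies with $r$, since no such compensation is then possible. We have not classified the two-invariant theories in which both indices take that special form.

\end{document}
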